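\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mS}{\mathbb S}
\newcommand{\mV}{\mathbb V}
\newcommand{\mX}{\mathbb X}
\newcommand{\mY}{\mathbb Y}
\newcommand{\kk}{\kappa}
\newcommand{\ti}{\tilde}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Rank and the singular locus]{On rank and the singular locus over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bar P$ be a family of $c$ polynomials of degrees $\leq d$ over a field $k$. Kazhdan and Ziegler showed that the singularities of the zero scheme of $\bar P$ have codimension at least $m$ once the non-classical rank of $\bar P$ exceeds a polynomial in $m$ that depends only on $c$ and $d$. We derive this theorem, for all fields at once, from Taylor's formula, Cramer's rule and the Leibniz rule. Rank $2^{d-1}c(m+c)^{d-1}$ suffices when $k$ is infinite, and finite fields cost a logarithmic factor.
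\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and an affine space $\mV$ over $k$ with coordinates $x=(x_1,\dots,x_N)$. A linearly independent family $\bar P=\{P_1,\dots,P_c\}\subset k[x]$ cuts out a scheme $\mX_{\bar P}\subset\mV$. We study the codimension $\kk(\bar P)$ of its singular locus $\mX^{\sing}_{\bar P}$ in $\mX_{\bar P}$ in terms of the rank $r(\bar P)$ and the non-classical rank $r_{nc}(\bar P)$. Both ranks are computed over $k$, and are defined in Section \ref{sec-def}.

The qualitative relation is due to Ananyan and Hochster \cite[Theorem A]{ah}. We will not use it.

\begin{claim}\label{ah}
Over an algebraically closed field, a family $\bar P$ of $c$ forms of degrees $\leq d$ has $\kk(\bar P)\geq m$ as soon as $r(\bar P)$ is large enough in terms of $c,d,m$.
\end{claim}

Kazhdan and Ziegler \cite{kz} proved a version for $r_{nc}$ which holds over every field, with a bound polynomial in $m$. This note gives a short self-contained proof of their theorem.

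Throughout, $c,d,m$ are positive integers. For a positive integer $a$, let $\ell(a)$ be the least degree of an extension of $k$ with at least $a$ elements. Thus $\ell(a)=1$ when $k$ is infinite, and $\ell(a)\leq\min(a,1+\log_2a)$ always. For one polynomial the result reads as follows.

\begin{theorem}\label{one}
Let $k$ be any field, let $P\in k[x]$ have degree $d$, and put $M=(m+1)^{d-1}$. If $r_{nc}(P)\geq 2^{d-1}M\ell(dM)$, then $\kk(P)\geq m$.
\end{theorem}

In the statement for families, the polynomials may be inhomogeneous and of different degrees. Its last sentence is the main theorem of \cite{kz}, with an explicit constant.

\begin{theorem}\label{main}
Let $k$ be any field, let $\bar P$ be a family of $c$ polynomials of degrees $\leq d$, and put $M=c(m+c)^{d-1}$. If
\[
r_{nc}(\bar P)\geq 2^{d-1}M\ell(dM),
\]
then $\kk(\bar P)\geq m$. In particular, $\kk(\bar P)\geq m$ whenever $r_{nc}(\bar P)\geq\gamma(1+m)^{\gamma}$, where $\gamma=\gamma(c,d)=(2c)^{2d}$.
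\end{theorem}

\begin{remark}
The proof in \cite{kz} rests on the polynomial bound for partition rank in terms of analytic rank \cite{mi,janzer}. It continues with Fourier analysis, point counting and a transfer from finite fields to arbitrary ones.

The shortest later route to such bounds that we know has two stages. The first is Schmidt's method \cite{schmidt}, in the form given by Kazhdan, Lampert and Polishchuk \cite{klp} or by Cohen and Moshkovitz \cite{cm}. It bounds the rank over $\bar k$ by expanding at a smooth point of the singular locus, or of its multilinear analogue. Such a point need not be defined over $k$, so a second stage has to compare the ranks over $k$ and $\bar k$. Bik, Draisma, Lampert and Ziegler \cite{bdlz} do this with polynomial loss. They find an equation of controlled degree for tensors of bounded rank and apply the embedding theorem of \cite{bde}. The proof below works over $k$ from the start, and needs neither a smooth point nor a comparison with the rank over $\bar k$.

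We do not aim at the best exponent. Longer arguments give nearly linear bounds for tensors over finite fields \cite{mz,bl}, and now linear bounds over perfect fields \cite{bl,cy1,cy2}.
\end{remark}

The proof has two steps, which we describe for $c=1$. Suppose that $\nabla P$ vanishes on a variety of codimension $n$. One can reach this variety from the generic point of $\mV$ by changing only $n$ coordinates. Taylor's formula in these coordinates gives a relation
\[
\nabla P=f_1\nabla Q_1+\dots+f_s\nabla Q_s,\qquad s<(n+1)^{d-1},
\]
in which the $Q_i$ are polynomials \emph{over $k$} of lower degree (Claim \ref{taylor}). By Cramer's rule the $f_i$ may be taken in $k(x)$. We then differentiate the relation $d-1$ times at any point of $\mV$ where the $f_i$ are defined. The left side becomes the multilinear form of $P$, and the right side becomes a short sum of products (Proposition \ref{leibniz}).

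The second step adapts known ideas. Differentiating a determinantal identity to obtain a decomposition is central in \cite{schmidt,klp,cm,mz,mz2}, and algebraic dependences are expanded at a general point in \cite{ks}. Treating a small field through an extension of small degree is standard \cite{cm,mz,bdlz}. Derivatives of $P$ in a few directions already serve as auxiliary polynomials in \cite{kz}. What appears to be new is the first step, which replaces the singular locus by an identity on all of $\mV$ and so removes the need for rational points on that locus.

\section{Definitions}\label{sec-def}

Polynomials are formal, also when $k$ is finite. Let $\Omega$ be an algebraic closure of $k(x)$. The gradient $\nabla P=(\partial P/\partial x_1,\dots,\partial P/\partial x_N)$ of $P\in k[x]$ is viewed as a vector in $\Omega^N$, and $\nabla P(z)$ is the result of substituting $z\in\Omega^N$ for $x$ in its entries. The letters $h,h_1,h_2,\dots$ stand for $N$-tuples of new variables. We write $\partial_hP=h\cdot\nabla P$, $\Delta_hP=P(x+h)-P(x)$ and $[e]=\{1,\dots,e\}$.

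The following notions are those of \cite{kz}.

\begin{definition}
Let $P\in k[x]$ have degree $e$.
\begin{enumerate}
\item For $e\geq2$, the \emph{rank} $r(P)$ is the least number of products $AB$ that add up to $P$, where $A,B$ are polynomials over $k$ of degrees $<e$. The rank is $\infty$ if $e=1$ and $0$ if $P$ is constant.
\item The multilinear form of $P$ is $\ti P=\Delta_{h_1}\cdots\Delta_{h_e}P$, and the \emph{non-classical rank} is $r_{nc}(P)=r(\ti P)$.
\item The \emph{partition rank} $\pr(T)$ of a multilinear form $T(h_1,\dots,h_e)$ is the least number of \emph{split products} over $k$ that add up to $T$. A split product is a product $A((h_a)_{a\in I})\,B((h_a)_{a\notin I})$ of multilinear forms, with $\emptyset\neq I\subsetneq[e]$. For a nonzero linear form, $\pr(T)=\infty$.
\item For a family $\bar P$ with $k$-span $L$, the ranks $r(\bar P)$ and $r_{nc}(\bar P)$ are the minima of $r$ and $r_{nc}$ on $L\setminus\{0\}$.
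\item Let $\mS_{\bar P}\subset\mV$ be the locus where $\nabla P_1,\dots,\nabla P_c$ are linearly dependent, cut out by the $c\times c$ minors of the Jacobian matrix. Then $\mX^{\sing}_{\bar P}=\mX_{\bar P}\cap\mS_{\bar P}$. If this is empty, $\kk(\bar P)=\infty$.
\end{enumerate}
\end{definition}

\begin{remark}\label{basic}\leavevmode
\begin{enumerate}
\item The schemes $\mX_{\bar P}$ and $\mS_{\bar P}$ depend only on $L$. By the Jacobian criterion, $\mX_{\bar P}$ is smooth over $k$ away from $\mX^{\sing}_{\bar P}$.
\item For $e\geq1$ and $\deg P\leq e$, put $D^eP=\partial_{h_1}\cdots\partial_{h_e}P$. This multilinear form depends linearly on $P$ and vanishes if $\deg P<e$. If $\deg P=e$ it equals $\ti P$, in any characteristic, because $\Delta_h-\partial_h$ lowers the degree in $x$ by at least two. Hence
\[
r_{nc}(P)\leq\pr(D^eP)\qquad\text{when }\deg P=e.
\]
\item If $\kk(\bar P)<m$, then $\mS_{\bar P}$ is nonempty and its codimension $n$ in $\mV$ satisfies $n+1\leq m+c$. Indeed, $\mS_{\bar P}$ contains $\mX^{\sing}_{\bar P}$, and by Krull's height theorem every component of $\mX_{\bar P}$ has codimension at most $c$ in $\mV$.
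\end{enumerate}
\end{remark}

\section{A result from linear algebra}

A linear relation among a few gradients forces low rank.

\begin{proposition}\label{leibniz}
Let $e\geq1$ and let $P,Q_1,\dots,Q_s\in k[x]$ have degrees $\leq e$. Suppose that $\nabla P$ lies in the $\Omega$-span of $\nabla Q_1,\dots,\nabla Q_s$. Let $K/k$ be an extension of finite degree $l$ with $|K|>(e-1)s$. Then there are $b_1,\dots,b_s\in k$ such that
\[
\pr\Big(D^eP-\sum_{i=1}^sb_iD^eQ_i\Big)\leq 2^{e-1}sl.
\]
\end{proposition}

\begin{proof}
After discarding some of the $Q_i$, we may assume that their gradients are linearly independent over $\Omega$. Their Jacobian matrix then has a nonzero $s\times s$ minor $\delta\in k[x]$, with $\delta=1$ if $s=0$. By Cramer's rule,
\[
\nabla P=\sum_{i=1}^sf_i\nabla Q_i\qquad\text{with }f_i\in k[x,\delta^{-1}].
\]
Since $\deg\delta\leq(e-1)s<|K|$, there is a point $v\in K^N$ with $\delta(v)\neq0$.

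For $I\subset[e]$ write $\partial_I=\prod_{a\in I}\partial_{h_a}$. If $f\in k[x,\delta^{-1}]$, then $(\partial_If)(v)$ is a multilinear form over $K$ in $(h_a)_{a\in I}$. Apply $\partial_{[e-1]}$ to the identity $\partial_{h_e}P=\sum_if_i\,\partial_{h_e}Q_i$ and set $x=v$. The Leibniz rule gives
\begin{equation}\label{dec}
D^eP-\sum_{i=1}^sf_i(v)D^eQ_i=\sum_{i=1}^s\ \sum_{\emptyset\neq I\subset[e-1]}(\partial_If_i)(v)\cdot(\partial_{[e]\setminus I}Q_i)(v).
\end{equation}
The right side is a sum of at most $2^{e-1}s$ split products over $K$. If $K=k$ we are done.

In general, choose a $k$-linear map $\pi:K\to k$ with $\pi(1)=1$ and apply it to the coefficients in \eqref{dec}. The left side becomes $D^eP-\sum_ib_iD^eQ_i$, where $b_i=\pi(f_i(v))$. For a product $AB$ on the right, write $A=\sum_{\nu=1}^l\theta_\nu A_\nu$, where the $\theta_\nu$ form a basis of $K/k$ and the $A_\nu$ are defined over $k$. Then $\pi(AB)=\sum_\nu A_\nu\,\pi(\theta_\nu B)$ is a sum of $l$ split products over $k$.
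\end{proof}

\section{The case of a hypersurface}

The next statement supplies the relation among gradients.

\begin{claim}\label{taylor}
Every nonempty closed subscheme $\mY\subset\mV$ of codimension $n$ has a point $z\in\mY(\Omega)$ with the following property. For each nonzero $P\in k[x]$ of degree $\leq d$ there is a set $\mathcal Q(P)\subset k[x]$ of fewer than $(n+1)^{d-1}$ polynomials, all of degree $<\deg P$, such that
\[
\nabla P(z)-\nabla P\in\operatorname{span}_\Omega\{\nabla Q:Q\in\mathcal Q(P)\}.
\]
\end{claim}

\begin{proof}
Let $E=k(z_1,\dots,z_N)$ be the function field of a reduced irreducible component of $\mY$ of dimension $N-n$, where $z_i$ is the image of $x_i$. Some $N-n$ of these generators form a transcendence basis of $E/k$. Renumber the coordinates so that they are $z_{n+1},\dots,z_N$. As $E$ is algebraic over $k(z_{n+1},\dots,z_N)$, there is a $k$-embedding $E\to\Omega$ sending $z_i$ to $x_i$ for all $i>n$. This gives a point of $\mY(\Omega)$ of the form
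\[
z=(x_1+t_1,\dots,x_n+t_n,x_{n+1},\dots,x_N),\qquad t_i\in\Omega.
\]

Take new variables $y_1,\dots,y_n$ and expand
\[
P(x_1+y_1,\dots,x_n+y_n,x_{n+1},\dots,x_N)=P(x)+\sum_{\alpha\neq0}y^\alpha Q_\alpha(x).
\]
Here $Q_\alpha\in k[x]$ has degree at most $\deg P-|\alpha|$, so it is constant when $|\alpha|\geq d$. First take the gradient in $x$, and then substitute $y=t$. We obtain
\[
\nabla P(z)=\nabla P+\sum_{0<|\alpha|<d}t^\alpha\,\nabla Q_\alpha.
\]
Put $\mathcal Q(P)=\{Q_\alpha:0<|\alpha|<d\}$. A monomial $y^\alpha$ of degree $<d$ is a product of $d-1$ factors from $\{1,y_1,\dots,y_n\}$, and $\alpha=0$ is excluded. Hence $|\mathcal Q(P)|<(n+1)^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Suppose that $\kk(P)<m$. By Remark \ref{basic}(3) we may apply Claim \ref{taylor} to $\mY=\mS_P$, with $n\leq m$. Since $\nabla P(z)=0$, the vector $\nabla P$ lies in the $\Omega$-span of the gradients of $s<M$ polynomials $Q_i$ of degrees $<d$. These have $D^dQ_i=0$, so Proposition \ref{leibniz} with $e=d$ and $l=\ell(dM)$ gives
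\[
r_{nc}(P)\leq\pr(D^dP)<2^{d-1}M\ell(dM).\qedhere
\]
\end{proof}

\section{Higher codimension}

For a family, the only addition is the choice of a basis.

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be the $k$-span of $\bar P$. It contains no nonzero constant, since $r_{nc}(\bar P)>0$. By Remark \ref{basic}(1) we may replace $\bar P$ by any basis of $L$. For $j=1,\dots,c$ in turn, choose $P_j$ of least degree among the elements of $L$ outside the span of $P_1,\dots,P_{j-1}$. Then $1\leq\deg P_1\leq\dots\leq\deg P_c\leq d$, and
\begin{equation}\label{deg}
\deg\Big(P_j-\sum_{i<j}b_iP_i\Big)=\deg P_j\qquad\text{for all }b_1,\dots,b_{j-1}\in k.
\end{equation}

Suppose that $\kk(\bar P)<m$. By Remark \ref{basic}(3) we may apply Claim \ref{taylor} to $\mY=\mS_{\bar P}$, with $n+1\leq m+c$. At the resulting point $z$ the gradients are linearly dependent. So for some $j$ the vector $\nabla P_j(z)$ lies in the $\Omega$-span of the $\nabla P_i(z)$ with $i<j$. By the Claim, $\nabla P_j$ then lies in the $\Omega$-span of the gradients of the polynomials in
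\[
\{P_1,\dots,P_{j-1}\}\cup\mathcal Q(P_1)\cup\dots\cup\mathcal Q(P_j).
\]

This set has fewer than $c(n+1)^{d-1}\leq M$ elements, all of degree at most $e:=\deg P_j$. The elements of $\mathcal Q(P_1),\dots,\mathcal Q(P_j)$ have degree $<e$, so $D^e$ annihilates them. Proposition \ref{leibniz} with $l=\ell(dM)$ therefore gives $b_1,\dots,b_{j-1}\in k$ such that $P=P_j-\sum_{i<j}b_iP_i$ satisfies $\pr(D^eP)<2^{d-1}M\ell(dM)$. By \eqref{deg}, $P$ is an element of $L$ of degree exactly $e$. Hence, by Remark \ref{basic}(2),
\[
r_{nc}(\bar P)\leq r_{nc}(P)\leq\pr(D^eP)<2^{d-1}M\ell(dM),
\]
contrary to the hypothesis.

For the last assertion, use $\ell(dM)\leq dM$ and $M\leq c^d(1+m)^{d-1}$. With $\gamma=(2c)^{2d}$ these give
\[
2^{d-1}M\ell(dM)\leq 2^{d-1}d\,c^{2d}(1+m)^{2d-2}\leq\gamma(1+m)^\gamma.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.

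\bibitem{bl} B. Baily and A. Lampert, \emph{Strength is bounded linearly by Birch rank}, arXiv:2410.00248.

\bibitem{bde} A. Bik, J. Draisma and R. Eggermont, \emph{Polynomials and tensors of bounded strength}, Commun. Contemp. Math. 21 (2019).

\bibitem{bdlz} A. Bik, J. Draisma, A. Lampert and T. Ziegler, \emph{Strength and partition rank under limits and field extensions}, arXiv:2502.10007.

\bibitem{cy1} Q. Chen and K. Ye, \emph{Geometry of multilinear varieties over infinite fields and its applications}, arXiv:2605.04859.

\bibitem{cy2} Q. Chen and K. Ye, \emph{Partition rank and analytic rank over finite field}, arXiv:2611.30721.

\bibitem{cm} A. Cohen and G. Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, arXiv:2102.10509.

\bibitem{janzer} O. Janzer, \emph{Polynomial bound for the partition rank vs the analytic rank of tensors}, arXiv:1902.11207.

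\bibitem{klp} D. Kazhdan, A. Lampert and A. Polishchuk, \emph{Schmidt rank and singularities}, Ukrainian Math. J. 75 (2024), 1420--1442.

\bibitem{kz} D. Kazhdan and T. Ziegler, \emph{On the codimension of the singular locus}, arXiv:1907.11750.

\bibitem{ks} M. Kumar and S. Saraf, \emph{Arithmetic circuits with locally low algebraic rank}, Theory Comput. 13 (2017).

\bibitem{mi} L. Mili\'cevi\'c, \emph{Polynomial bound for partition rank in terms of analytic rank}, Geom. Funct. Anal. 29 (2019), 1503--1530.

\bibitem{mz} G. Moshkovitz and D. G. Zhu, \emph{Quasi-linear relation between partition and analytic rank}, arXiv:2211.05780.

\bibitem{mz2} G. Moshkovitz and D. G. Zhu, \emph{Schur complements for tensors and multilinear commutative rank}, arXiv:2603.11038.

\bibitem{schmidt} W. M. Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. 154 (1985), 243--296.

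\end{thebibliography}

\end{document}
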